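\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{Quadratic roughness and invariance of quadratic variation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cont and Das proved that an $\alpha$-H\"older path which is quadratically rough along a balanced partition sequence, with coarsening index $\beta<2\alpha$, has the same quadratic variation along that sequence as along the dyadic one. We prove this theorem, in every dimension and at every time, with one identity for a step function and one application of the triangle inequality. The same two formulas give the converse, and with it the quadratic roughness of Brownian paths under a weaker mesh condition. An example shows that the theorem fails at $\beta=2\alpha$.
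\end{abstract}

\noindent\emph{Keywords:} Quadratic variation; quadratic roughness; balanced partitions; Brownian motion.

\bigskip

The \emph{quadratic variation} of a continuous path $x:[0,T]\to\R^d$ along partitions $\pi^n=(0=t^n_0<\dots<t^n_{N(\pi^n)}=T)$ is the limit of the matrices
\begin{equation}\label{eq.qv}
[x]_{\pi^n}(t)=\sum_{k=0}^{N(\pi^n)-1}\big(x(t^n_{k+1}\wedge t)-x(t^n_k\wedge t)\big)^{\otimes2},
\qquad a^{\otimes 2}=aa^\top .
\end{equation}
F\"ollmer \cite{follmer} showed that the existence of this limit is enough for It\^o's formula. The limit depends on the partitions, however. A suitable choice makes it vanish \cite[p.~47]{freedman}, and for a sufficiently oscillating path other choices produce any prescribed increasing function \cite{davis}. For Brownian motion, by contrast, each deterministic sequence with mesh $o(1/\log n)$ almost surely gives the same limit \cite{dudley}.

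Cont and Das \cite{CD} identified a pathwise property behind this stability, which they called \emph{quadratic roughness}. It asks that products of distinct fine dyadic increments, taken within the intervals of $\pi^n$, cancel in the limit. Their main theorem \cite[Theorem~4.2]{CD} states that a H\"older path with this property has quadratic variation along $(\pi^n)$, equal to its dyadic quadratic variation. Das, Kwossek and Pr\"omel \cite{DKP} extended the notion to paths of finite $p$-variation, a setting which we do not consider. Cont \cite{cont} introduced a notion of $p$-roughness which needs no reference partition, and Das and Schied \cite{DS} studied invariance for random Takagi--Landsberg bridges.

The proof in \cite{CD} moves the partition. It interlaces $\pi^n$ with a dyadic grid to form an auxiliary partition, splits each increment into three pieces and expands the square. The mixed terms are then estimated with the help of a bound on the quadratic sums along the auxiliary partition, which has to be established first. The comparison of nearby grids in \cite[Sections~2.2 and~3.2]{cont} also uses matched partitions, a perturbation estimate and an a priori bound.

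We keep the partition and move the path. Replace $x$ by the step function whose jumps are its dyadic increments. The products in the roughness condition are exactly the off-diagonal terms in the quadratic sum of this step function along $\pi^n$. Since the square root of a quadratic sum is a seminorm, the triangle inequality takes us back to $x$. There is no auxiliary partition, no mixed term and no a priori bound, and the cases $t<T$ and $d>1$ need no separate treatment.

Two observations are retained from \cite{CD}: the roughness sum comes from expanding squares, and $\beta<2\alpha$ makes the squared discretization errors negligible in total. Step approximations are a standard tool of pathwise calculus (see e.g.\ \cite{CF}), and the seminorm property is Minkowski's inequality. Our contribution is to combine them so that the rest of the argument is not needed.

\medskip
\noindent{\bf Outline.}
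Sections \ref{sec.qv} and \ref{sec.rough} contain the definitions. Section \ref{sec.main} proves the theorem of Cont and Das (Theorem \ref{thm.main}) and its converse, and states that the range of $\beta$ is sharp. Section \ref{sec.bm} applies the converse to Brownian motion. The example for sharpness, which is used nowhere else, is constructed in the Appendix.

\section{Pathwise quadratic variation}\label{sec.qv}

We write $|\pi^n|$ for the length of the longest interval of $\pi^n$, and assume that $|\pi^n|\to0$ for every partition sequence $\pi=(\pi^n)_{n\ge1}$ considered. The dyadic sequence $\T$ is given by $\T^n=(kT2^{-n})_{0\le k\le 2^n}$. The modulus of continuity of $x$ is $\omega_x$, and $x\in C^\alpha$ means that $\omega_x(h)=O(h^\alpha)$.

\begin{definition}[Quadratic variation \cite{follmer}]
A continuous real path $x$ belongs to $Q_\pi$ if the measures
$\mu_n=\sum_k(x(t^n_{k+1})-x(t^n_k))^2\delta_{t^n_k}$
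converge weakly on $[0,T]$ to a measure $\mu$ without atoms. One then sets $[x]_\pi(t)=\mu([0,t])$. A continuous $\R^d$-valued path belongs to $Q_\pi$ if all the paths $x^i$ and $x^i+x^j$ do, and the matrix $[x]_\pi$ is defined by polarization.
\end{definition}

We use the definition in the following familiar form (cf.\ \cite[Lemma~1.3]{CP}). For continuous $x$ and $A$,
\begin{equation}\label{eq.criterion}
x\in Q_\pi\ \text{ and }\ [x]_\pi=A
\qquad\Longleftrightarrow\qquad
[x]_{\pi^n}(t)\to A(t)\ \text{ for all }t\in[0,T].
\end{equation}
Indeed, for $d=1$ the distribution function of $\mu_n$ differs from $[x]_{\pi^n}$ by at most $\omega_x(|\pi^n|)^2$, so \eqref{eq.criterion} is the description of weak convergence by distribution functions. Polarization gives the case $d>1$. As distribution functions are monotone, the convergence in \eqref{eq.criterion} is automatically uniform, and it suffices to check it on a dense set containing $0$ and $T$.

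\section{Balanced partitions and quadratic roughness}\label{sec.rough}

\begin{definition}[Balanced sequence {\cite[Definition~2.1]{CD}}]
A sequence $\pi$ is \emph{balanced} if the ratio of the longest to the shortest interval of $\pi^n$ is bounded in $n$. In particular, $N(\pi^n)=O(1/|\pi^n|)$.
\end{definition}

Let $\tau^n=(0=s^n_0<\dots<s^n_{N(\tau^n)}=T)$ be a second partition sequence. For $t\in[0,T]$ and $0\le i<N(\tau^n)$, put $\Delta^n_i=x(s^n_{i+1}\wedge t)-x(s^n_i\wedge t)$, and define the symmetric matrix
\begin{equation}\label{eq.S}
S_n(t)=\sum_{k=0}^{N(\pi^n)-1}\ \sum_{\substack{i\ne j\\ s^n_i,\,s^n_j\in(t^n_k,t^n_{k+1}]}}\Delta^n_i(\Delta^n_j)^\top .
\end{equation}

\begin{definition}[Quadratic roughness {\cite[Definition~3.2]{CD}}]\label{def.rough}
Let $\pi$ be balanced and $0<\beta<1$. A continuous path $x\in Q_\T$ is \emph{quadratically rough} along $\pi$ with coarsening index $\beta$, written $x\in R^\beta_\pi$, if for some sequence $\tau^n=\T^{r(n)}$ of dyadic partitions
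\begin{itemize}
\item[(i)] $|\tau^n|^\beta=O(|\pi^n|)$, and
\item[(ii)] $S_n(t)\to0$ for every $t\in[0,T]$.
\end{itemize}
\end{definition}

In \cite{CD} the map $r$ is also required to be strictly increasing, or nondecreasing with $r(n)\le n$. We do not use this requirement, and the maps $r$ which we construct are strictly increasing. Condition (i) forces $r(n)\to\infty$, so
\begin{equation}\label{eq.given}
[x]_{\tau^n}\to[x]_\T\qquad\text{and}\qquad N(\pi^n)=O(|\tau^n|^{-\beta}).
\end{equation}

\begin{remark}[The first interval]
The term $k=0$ of \eqref{eq.S} is omitted in \cite[Definition~3.2]{CD} and included in the proof of \cite[Theorem~4.2]{CD}. Both conventions define the same class. The term is the difference of $(\sum_i\Delta^n_i)^{\otimes2}$ and $\sum_i(\Delta^n_i)^{\otimes2}$, with sums over $0<s^n_i\le t^n_1$. With $h_n=|\pi^n|+|\tau^n|$, these positive semidefinite matrices have traces at most $\omega_x(h_n)^2$ and $\sup_{u\le h_n}\operatorname{tr}[x]_{\tau^n}(u)$. Both bounds tend to zero for every continuous $x\in Q_\T$.
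\end{remark}

\section{Invariance of quadratic variation}\label{sec.main}

\subsection{Main result}

For any function $f:[0,T]\to\R$, let $\|f\|_{\pi^n}$ be the Euclidean norm of its vector of increments $(f(t^n_{k+1})-f(t^n_k))_k$. This is a seminorm, and $\|f\|_{\pi^n}\le2\sqrt{N(\pi^n)}\,\sup|f|$.

\begin{theorem}[Cont and Das {\cite[Theorem~4.2]{CD}}]\label{thm.main}
Let $\pi$ be a balanced partition sequence of $[0,T]$, and let $x:[0,T]\to\R^d$ belong to $C^\alpha\cap R^\beta_\pi$, where $0<\beta<2\alpha$. Then
\[
x\in Q_\pi\qquad\text{and}\qquad [x]_\pi(t)=[x]_\T(t)\quad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
Fix $t\in[0,T]$ and $v\in\R^d$, and put $y(u)=v^\top x(u\wedge t)$, so that $y\in C^\alpha$. With $\tau^n$ as in Definition \ref{def.rough}, let $y_n$ be the step function
\[
y_n=y(s^n_{i+1})\ \text{ on }[s^n_i,s^n_{i+1}),\qquad y_n(T)=y(T).
\]
Its jump at an interior point $s^n_i$ is $v^\top\Delta^n_i$. Thus $y_n(t^n_{k+1})-y_n(t^n_k)$ is the sum of the $v^\top\Delta^n_i$ with $s^n_i\in(t^n_k,t^n_{k+1}]$, and each $i\ne0$ occurs for exactly one $k$. Squaring and summing over $k$ gives
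\begin{equation}\label{eq.identity}
\|y_n\|_{\pi^n}^2=v^\top\big([x]_{\tau^n}(t)+S_n(t)\big)v-(v^\top\Delta^n_0)^2 .
\end{equation}
The right side tends to $v^\top[x]_\T(t)v$, by \eqref{eq.given}, (ii) and the continuity of $x$. By the triangle inequality,
\begin{equation}\label{eq.triangle}
\big|\,\|y\|_{\pi^n}-\|y_n\|_{\pi^n}\big|\le\|y-y_n\|_{\pi^n}\le2\sqrt{N(\pi^n)}\;\omega_y(|\tau^n|),
\end{equation}
which is $O(|\tau^n|^{\alpha-\beta/2})$ by \eqref{eq.given} and so tends to zero. Hence
\[
v^\top[x]_{\pi^n}(t)v=\|y\|^2_{\pi^n}\longrightarrow v^\top[x]_\T(t)v .
\]
As $v$ is arbitrary and the matrices are symmetric, $[x]_{\pi^n}(t)\to[x]_\T(t)$. By \eqref{eq.criterion}, this is the assertion.
\end{proof}

\begin{remark}[Products of vectors]
In \cite{CD} the products in \eqref{eq.qv} and \eqref{eq.S} are both written $a^tb$. We read them as matrices, since the quadratic variation there is matrix-valued. If both are read as inner products, the same proof applies with $y=x(\cdot\wedge t)$ and the Euclidean norm on $(\R^d)^{N(\pi^n)}$.
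\end{remark}

\subsection{Necessity of quadratic roughness}

Formulas \eqref{eq.identity} and \eqref{eq.triangle} hold for any two partitions, and they can be read in either direction.

\begin{corollary}\label{cor.iff}
Let $\pi$ and $\tau$ be partition sequences, not necessarily balanced, and let $x\in Q_\tau$ be a continuous path with $N(\pi^n)\,\omega_x(|\tau^n|)^2\to0$. Then
\[
x\in Q_\pi\ \text{ and }\ [x]_\pi=[x]_\tau
\qquad\Longleftrightarrow\qquad
S_n(t)\to0\ \text{ for all }t\in[0,T].
\]
In particular, if $\pi$ is balanced, $x\in C^\alpha\cap Q_\pi\cap Q_\T$ and $[x]_\pi=[x]_\T$, then $x\in R^\beta_\pi$ for all $0<\beta<\min(2\alpha,1)$.
\end{corollary}

\begin{proof}
Fix $t$ and $v$, and let $L=v^\top[x]_\tau(t)v$. By \eqref{eq.triangle}, $\|y\|^2_{\pi^n}\to L$ if and only if $\|y_n\|^2_{\pi^n}\to L$. By \eqref{eq.identity}, the latter holds if and only if $v^\top S_n(t)v\to0$. All the matrices are symmetric, so the equivalence follows from \eqref{eq.criterion}. For the last statement, choose a subsequence $\tau$ of $\T$ with $|\tau^n|^\beta\le|\pi^n|$. Then $N(\pi^n)\,\omega_x(|\tau^n|)^2=O(|\tau^n|^{2\alpha-\beta})\to0$.
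\end{proof}

The last statement is \cite[Lemma~4.1]{CD}, which is proved there by a separate computation.

\subsection{Sharpness of the coarsening index}

The only estimate in the proof of Theorem \ref{thm.main} is \eqref{eq.triangle}. Although it is crude, no better estimate can enlarge the range of $\beta$.

\begin{proposition}\label{prop.sharp}
Let $T=1$ and $0<\alpha<\frac12$. There are a balanced sequence $\pi$ and a real path $x\in C^\alpha\cap R^{2\alpha}_\pi$ such that
\[
[x]_\T(1)=1\qquad\text{and}\qquad\liminf_{n\to\infty}\,[x]_{\pi^n}(1)\ge2 .
\]
\end{proposition}

The construction is given in the Appendix.

\section{Application to Brownian paths}\label{sec.bm}

The other principal result of \cite{CD} is that Brownian paths are quadratically rough when $|\pi^n|(\log n)^2\to0$ \cite[Theorem~3.4]{CD}. Its proof applies the Hanson--Wright inequality to $S_n$. Corollary \ref{cor.iff} reduces it instead to Dudley's theorem \cite{dudley}, and this saves a logarithm. We include the standard proof of Dudley's theorem for completeness.

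\begin{corollary}
Let $W$ be a real Brownian motion and $\pi$ a deterministic balanced sequence with $|\pi^n|\log n\to0$. Almost surely, $W\in R^\beta_\pi$ for all $\beta\in(0,1)$.
\end{corollary}

\begin{proof}
Fix $t$ and put $h_k=t^n_{k+1}\wedge t-t^n_k\wedge t$, so that $\sum_kh_k^2\le T|\pi^n|$. Then $[W]_{\pi^n}(t)-t$ has the law of $\sum_kh_k(\xi_k^2-1)$, with independent standard normal $\xi_k$. For $|\lambda|\le\frac14$,
\[
\mathbb E\,e^{\lambda(\xi_k^2-1)}=e^{-\lambda}(1-2\lambda)^{-1/2}\le e^{2\lambda^2}.
\]
For $0<\varepsilon\le T$, the exponential Markov inequality with parameter $\varepsilon/(4T|\pi^n|)$ therefore gives
\[
\mathbb P\big(|[W]_{\pi^n}(t)-t|>\varepsilon\big)\le2\exp\Big(-\frac{\varepsilon^2}{8T|\pi^n|}\Big),
\]
which is summable in $n$. Apply the Borel--Cantelli lemma for rational $\varepsilon$ and rational $t/T$. Almost surely, $W\in Q_\pi$ and $[W]_\pi(t)=t$ for all $t$. The same holds along $\T$. Almost surely $W$ also belongs to $C^\alpha$ for every $\alpha<\frac12$, so Corollary \ref{cor.iff} applies.
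\end{proof}

\appendix
\section*{Appendix: Proof of Proposition \ref{prop.sharp}}

We use the Faber--Schauder functions
\[
e_{l,k}(u)=2^{-l/2}e(2^lu-k),\qquad e(u)=\max\{0,\min(u,1-u)\},\qquad l\ge0,\quad 0\le k<2^l .
\]
Their derivatives are the orthonormal Haar functions. The computation of dyadic quadratic variation from Faber--Schauder coefficients is due to Gantert \cite{gantert}; see also \cite{schied,MS}. We start from the Takagi-type function with all coefficients equal to $1$, studied in \cite{schied}, and replace a sparse set of its levels by a few tall tents. The partition $\pi^n$ passes through the peaks of these tents, which vanish on $\tau^n$.

\medskip\noindent\emph{The partitions.}
Put $m_n=2^n$, $j_n=\lfloor2\alpha m_n\rfloor$, $\tau^n=\T^{m_n}$ and
\[
\pi^n=\{0,1\}\cup\{k2^{-j_n}-2^{-m_n-1}:\ 0<k<2^{j_n}\}.
\]
Both $j_n$ and $m_n-j_n$ tend to infinity. The $2^{j_n}$ intervals of $\pi^n$ have lengths between $2^{-j_n-1}$ and $2^{-j_n+1}$, so $\pi$ is balanced. Condition (i) holds with $\beta=2\alpha$, because $|\tau^n|^{2\alpha}\le2^{-j_n}\le|\pi^n|$.

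\medskip\noindent\emph{The path.}
Let $f_l=\sum_k\theta_{l,k}e_{l,k}$, with the following coefficients. If $l$ is not one of the $m_n$, then $\theta_{l,k}=1$ for all $k$. If $l=m_n$, the tent whose support ends at $k2^{-j_n}$ has coefficient $\varepsilon_n(-1)^k2^{(m_n-j_n)/2}$, for $1\le k\le2^{j_n}$, and the other coefficients vanish. The signs $\varepsilon_n=\pm1$ are chosen in the last step. Set
\[
x=\sum_{l\ge0}f_l,\qquad x_m=\sum_{l<m}f_l .
\]
Then $x_m$ is the linear interpolation of $x$ on $\T^m$. At every level, $\sup|f_l|\le2^{-\alpha l}$ and $|f_l'|\le2^{1+(1-\alpha)l}$. Hence
\[
\omega_x(h)\le\sum_{l\ge0}2^{1-\alpha l}\min(1,2^lh)=O(h^\alpha).
\]

\medskip\noindent\emph{Dyadic quadratic variation.}
For $t\in\T^q$ and $m>q$, orthogonality of the Haar functions gives
\[
[x]_{\T^m}(t)=2^{-m}\int_0^t(x_m')^2\,du
=2^{-m}\Big(\int_0^t(x_q')^2\,du+\sum_{l=q}^{m-1}\ \sum_{k<2^lt}\theta_{l,k}^2\Big).
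\]
The inner sum equals $2^lt$ for all large $l$, so the limit as $m\to\infty$ is $t$. Dyadic points are dense, so $x\in Q_\T$ and $[x]_\T(t)=t$ for all $t$.

\medskip\noindent\emph{Roughness.}
Fix $t$, and define $y$ and $y_n$ as in the proof of Theorem \ref{thm.main}, with $v=1$. Then $y_n(t^n_k)=y(k2^{-j_n})$ for $k\ge1$, while $y_n(0)=y(0)+\Delta^n_0$. Therefore
\[
\big|\,\|y_n\|_{\pi^n}-\|y\|_{\T^{j_n}}\big|\le|\Delta^n_0|\to0,
\]
and $\|y_n\|^2_{\pi^n}\to t$. Identity \eqref{eq.identity} now gives $S_n(t)\to0$. Thus $x\in R^{2\alpha}_\pi$ for every choice of signs.

\medskip\noindent\emph{Quadratic sums along $\pi$.}
Since $\pi^n\subset\T^{m_n+1}$, we have $x=x_{m_n}+f_{m_n}$ on $\pi^n$. The function $x_{m_n}$ depends only on $\varepsilon_1,\dots,\varepsilon_{n-1}$. We may therefore choose $\varepsilon_n$ recursively so that the increment vectors of $x_{m_n}$ and $f_{m_n}$ along $\pi^n$ have a nonnegative inner product. Then
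\begin{equation}\label{eq.lower}
[x]_{\pi^n}(1)\ge\|x_{m_n}\|_{\pi^n}^2+\|f_{m_n}\|_{\pi^n}^2 .
\end{equation}
At the interior points of $\pi^n$, the function $f_{m_n}$ alternates between the values $\pm2^{-j_n/2-1}$, so $\|f_{m_n}\|^2_{\pi^n}\to1$.

For the other term, note that $|f_l'|\le2^{l/2}$ at unmodified levels and $|f_l'|\le2^l$ at modified ones. The modified levels below $m_n$ are at most $m_n/2$, so $x_{m_n}$ has Lipschitz constant $O(2^{m_n/2})$. Corresponding points of $\pi^n$ and $\T^{j_n}$ are within $2^{-m_n}$ of each other, and $x_{m_n}=x$ on $\T^{j_n}$. It follows that
\[
\|x_{m_n}\|_{\pi^n}=\|x\|_{\T^{j_n}}+O\big(2^{(j_n-m_n)/2}\big)\longrightarrow1 .
\]
The right side of \eqref{eq.lower} thus tends to $2$. \qed

\end{document}
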